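\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\scal}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\menge}[2]{\big\{{#1}~\big|~{#2}\big\}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

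\begin{document}

\title{Meshulam's Theorem beyond Polyhedra:\\ Ranges, Averages, and Bounded
Products\\ of Firmly Nonexpansive Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Relaxed projections onto finitely many affine subspaces of a Euclidean space,
applied in any order, generate bounded sequences whatever the position of the
subspaces. This theorem of Aharoni, Duchet, Wajnryb and Meshulam is known to
hold for polyhedra and to fail for general convex sets. We determine exactly
when it holds, for an arbitrary finite family of firmly nonexpansive mappings.
Products of translates have bounded orbits if and only if averages of bounded
translates have fixed points in a common ball, and if and only if the
displacement mappings satisfy a condition on their ranges. Consequently, the
theorem is true for sets defined by convex polynomial inequalities, for
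piecewise affine mappings with fixed points, and for gradient steps on
generalized linear losses with minimizers. It also survives bounded
perturbations of the data and string averaging.
\end{abstract}

\section{Overview}

In this paper, $X$ is a finite-dimensional real Hilbert space, $B_r$ is its
closed ball of radius $r$ about $0$, and $I=\{1,\ldots,m\}$. We fix
$\lambda\in\left]0,2\right[$ and
\begin{equation}
\text{firmly nonexpansive mappings $T_i\colon X\to X$, with displacements
$A_i=\Id-T_i$ \quad $(i\in I)$.}
\end{equation}
The \emph{translate} of $T_i$ by $c\in X$ is $T_{i,c}\colon x\mapsto x-A_i(x+c)$.
If $T_i$ is the projector $P_C$, then $T_{i,c}=P_{C-c}$. No common fixed point
is assumed.

Aharoni, Duchet and Wajnryb \cite{ADW} and Meshulam \cite{Mes} showed that
\begin{equation}\label{e:iter}
x_{n+1}=x_n-\tau_nA_{i_n}x_n,\qquad i_n\in I,\quad \tau_n\in[0,\lambda],
\end{equation}
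is always bounded when the $T_i$ project onto affine subspaces. Bauschke and
Tung extended this to polyhedra \cite{BT1} and to innately regular affine
subspaces of a Hilbert space \cite{BT2}. Reem and Censor \cite{RC} added
summable errors and string averaging for affine subspaces. A close relative is
the perceptron cycling theorem \cite{BL,AH}. All of these results concern
polyhedral data, and the examples in \cite{BT1,RC} show that general convex
sets cannot be allowed. This leaves the question of which families obey
Meshulam's theorem. As in that theorem, we ask for boundedness regardless of
position, that is, for every finite collection of translates. To our
knowledge, no characterization has been given, even for projectors.

Theorem~\ref{t:main} provides one. Section~\ref{s:ranges} introduces the
relevant condition on the ranges of the $A_i$. Its sufficiency is proved in
Section~\ref{s:products} and its necessity in Section~\ref{s:averages}.
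Section~\ref{s:appl} contains applications and limiting examples. For convex
analysis and nonexpansive mappings we follow \cite{BC} and \cite{Rock}.

\section{Ranges and Lineality Spaces}\label{s:ranges}

A mapping $A\colon X\to X$ is \emph{firmly nonexpansive} if
\begin{equation}\label{e:fne}
(\forall x\in X)(\forall y\in X)\quad \scal{x-y}{Ax-Ay}\geq\|Ax-Ay\|^2 .
\end{equation}
Projectors, resolvents and $1$-Lipschitz gradients of convex functions are of
this type.

\begin{fact}\label{f:fne}
{\rm (See \cite{BC} and \cite{BBR}.)}
Let $A\colon X\to X$ be firmly nonexpansive.
\begin{enumerate}
\item $\Id-A$ is firmly nonexpansive, and $\Id-\tau A$ is nonexpansive for
$\tau\in[0,2]$.
\item\label{f:level} $A^{-1}y$ is convex for every $y\in X$.
\item Convex combinations of firmly nonexpansive mappings are firmly
nonexpansive.
\item\label{f:bp} A nonexpansive mapping on $X$ with a bounded orbit has a
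fixed point.
\item\label{f:km} Every bounded orbit of $\Id-\lambda A$ converges to a zero
of $A$.
\end{enumerate}
\end{fact}

A set is \emph{nearly convex} if it lies between a convex set and the closure
of that set. The next result is due to Bauschke, Moffat and Wang, and rests on
theorems of Minty \cite{Minty} and of Br\'ezis and Haraux \cite{BH}.

\begin{fact}\label{f:BMW}
{\rm (See \cite{BMW}.)}
The range of a firmly nonexpansive mapping on $X$ is nearly convex. If
$G=\sum_k\mu_kG_k$ is a convex combination of such mappings with positive
weights, then $\ran G$ and $\sum_k\mu_k\ran G_k$ have the same closure and the
same relative interior.
\end{fact}

We record an immediate consequence of \eqref{e:fne}.

\begin{lemma}\label{l:V}
Let $A$ be firmly nonexpansive, let $V$ be a linear subspace of $X$, and
suppose that $Ax\in V$ and $Ay\in V$. Then
$\|Ax-Ay\|^2\leq\scal{P_V(x-y)}{Ax-Ay}$. In particular, $Ax=Ay$ if
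$x-y\in V^\perp$.
\end{lemma}

For $J\subseteq I$, let $K_J$ be the smallest convex cone containing $0$ and
$\bigcup_{i\in J}\ran A_i$. This cone need not be closed. Its \emph{lineality
space} is $V_J=K_J\cap(-K_J)$.

\begin{lemma}\label{l:cone}
Let $J\subseteq I$. Then the following hold.
\begin{enumerate}
\item\label{l:face} If a combination of elements of $K_J$ with strictly
positive coefficients lies in $V_J$, then each of these elements lies in $V_J$.
\item\label{l:span} If $V_J\neq\{0\}$, then there are $\delta>0$ and finitely
many vectors $y_k=A_{i_k}\xi_k\in V_J$, with $i_k\in J$, such that
$\max_k\scal{y_k}{v}\geq\delta\|v\|$ for every $v\in V_J$.
\item\label{l:poly} If $K_J$ is polyhedral, then there is $u\in V_J^\perp$
such that $\scal{y}{u}<0$ for every $y\in K_J\smallsetminus V_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:face}: If $v=\sum_k\alpha_ky_k\in V_J$, then
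$-\alpha_ly_l=-v+\sum_{k\neq l}\alpha_ky_k\in K_J$.
\ref{l:span}: A unit vector $v\in V_J$ is a positive combination of values of
the $A_i$, $i\in J$. These values lie in $V_J$ by \ref{l:face}, and one of them
has a positive inner product with $v$. Now use compactness of the unit sphere
of $V_J$.
\ref{l:poly}: Write $K_J=\menge{y}{(\forall l)\ \scal{y}{w_l}\leq0}$ with
finitely many $w_l$, and set $u=\sum_lw_l$.
\end{proof}

The following property will turn out to be equivalent to Meshulam's theorem.

\begin{definition}[cylindrical family]\label{d:cyl}
The family $(A_i)_{i\in I}$ is \emph{cylindrical} if, for every nonempty
$J\subseteq I$ and every $r>0$, there exists $z\in V_J^\perp$ such that
\begin{equation}\label{e:cyl}
(\forall i\in J)\quad A_i(z+B_r)\subseteq V_J .
\end{equation}
\end{definition}

By Lemma~\ref{l:V}, on the ball in \eqref{e:cyl} these mappings depend only on
$P_{V_J}x$, which explains the name. Subfamilies of a cylindrical family are
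cylindrical. The next construction resembles facial reduction \cite{BW}.

\begin{proposition}[reduction]\label{p:red}
Let $(A_i)_{i\in I}$ be cylindrical and set $V=V_I$. Then there is a
cylindrical family $(\widehat A_i)_{i\in I}$ of firmly nonexpansive mappings on
$X$ whose ranges generate the cone $V$, and such that
\begin{equation}\label{e:red}
z\in V^\perp\text{ and }A_i(z+x)\in V\quad\Rightarrow\quad
\widehat A_ix=A_i(z+x).
\end{equation}
\end{proposition}
\begin{proof}
Take \eqref{e:red} as the definition. A suitable $z$ exists by \eqref{e:cyl},
and the value is independent of $z$ by Lemma~\ref{l:V}. One $z$ serves for any
two given points, so $\widehat A_i$ is firmly nonexpansive. Choosing $z=0$
shows that $\widehat A_ix=A_ix$ whenever $A_ix\in V$. Hence
$\ran\widehat A_i=V\cap\ran A_i$. By Lemma~\ref{l:cone}\ref{l:face}, applied to
$I$, the ranges of the $\widehat A_i$, $i\in J$, generate the cone $V\cap K_J$.
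This cone is $V$ when $J=I$. Its lineality space is $V_J$, because
$V_J\subseteq V$. Finally, if $z$ satisfies \eqref{e:cyl}, then
$\widehat A_i=A_i$ on $z+B_r$ for $i\in J$. Thus the new family is cylindrical.
\end{proof}

\section{Bounded Products}\label{s:products}

We prove boundedness for a larger class of iterations than \eqref{e:iter},
namely the string-averaging schemes of Censor, Elfving and Herman \cite{CEH},
with moving data. Let $\rho\geq0$. A \emph{step} with index $i$ is a mapping
\begin{equation}\label{e:step}
E\colon x\mapsto x-\tau A_i(x+c),\qquad\text{where }\tau\in[0,\lambda]
\text{ and }c\in B_\rho .
\end{equation}
A \emph{string} is a composition of finitely many steps, the empty string being
$\Id$. We write $\cS_J(\rho)$ for the set of convex combinations of strings
with indices in $J$. All these mappings are nonexpansive. The points reachable
from the origin form the set
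\begin{equation}
\cO_J(\rho)=\menge{S_n\cdots S_10}{n\geq1,\ S_1,\ldots,S_n\in\cS_J(\rho)}.
\end{equation}

\begin{definition}[stable family]
The family $(A_i)_{i\in J}$ is \emph{stable} if $\cO_J(\rho)$ is bounded for
every $\rho\geq 0$.
\end{definition}

The empty family is stable. The next lemma is the core of the paper. Arguing by
induction near a direction of escape is an idea familiar from the perceptron
cycling theorem \cite{BL,AH}, and estimate \eqref{e:rect} below is of
Br\'ezis--Haraux type \cite{BH}. For general mappings, moving along a large
sphere need not cost a fixed fraction of the norm. This is why the Lyapunov
function is tilted only by an amount of order $R^{-1/2}$.

\begin{lemma}\label{l:core}
Suppose that $K_I$ is a linear subspace and that $(A_i)_{i\in J}$ is stable for
every $J\subsetneq I$. Then $(A_i)_{i\in I}$ is stable.
\end{lemma}
\begin{proof}
Fix $\rho$, and choose $M$ such that $\cO_J(\rho)\subseteq B_M$ for all
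$J\subsetneq I$. For $N\in\{1,\infty\}$, let $\kappa_N$ be the supremum of
$\|S0\|$ over all strings $S$ of length at most $N$. It suffices to prove the
following claim.
\begin{quote}
\emph{If $\kappa_N<\infty$, then the points reachable from $0$ by convex
combinations of strings of length at most $N$ form a bounded set.}
\end{quote}
Indeed, $\kappa_1<\infty$ by continuity. The claim for $N=1$ then gives
$\kappa_\infty<\infty$, and the claim for $N=\infty$ is the lemma.

Suppose that the claim fails. Every mapping $S$ admitted in it satisfies
$\|Sx\|\leq\|x\|+\kappa_N$. For each integer $R\geq1$, take a finite orbit of
$0$ that ends outside $B_{2R}$, and keep the part after its last visit to
$B_R$. This gives points $x_0,\ldots,x_p\in K_I$, depending on $R$, with
$x_{n+1}=S_nx_n$ and
\begin{equation}\label{e:exc}
\|x_0\|\leq R+\kappa_N,\qquad \|x_n\|>R\quad(0\leq n\leq p),\qquad\|x_p\|>2R .
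\end{equation}
Let $R\to\infty$ along a subsequence for which $x_0/\|x_0\|\to u\in K_I$. From
now on $R$ is large, and each $o(\cdot)$ denotes a bound that depends only on
$R$. Set $\theta(x)=\|x\|-\scal{u}{x}$. Then $0\leq\theta(x)\leq2\|x\|$ and
$\theta(x_0)=o(R)$. Define
\begin{equation}
J=\menge{i\in I}{(\forall y\in\ran A_i)\ \scal{y}{u}\leq0}.
\end{equation}
Since $u$ is a unit vector in $K_I$, we have $J\neq I$. For each $i\notin J$,
choose $y_i=A_i\xi_i$ with $\scal{y_i}{u}>0$. Because
$\big\|x-\|x\|u\big\|^2=2\|x\|\theta(x)$, there are $\varepsilon\in\left]0,1\right[$ and
$\delta>0$, independent of $R$, such that $\scal{y_i}{x}\geq\delta R$ for all
$i\notin J$ and all $x$ in the cap
\begin{equation}
\Gamma=\menge{x\in X}{R/2\leq\|x\|\leq2R,\ \theta(x)\leq\varepsilon R}.
\end{equation}

For a step $E$, let $E^\circ=E$ if its index lies in $J$, and $E^\circ=\Id$
otherwise. Extend this operation factor by factor to strings, and term by term
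to their convex combinations, using a fixed representation of each. The
resulting mappings lie in $\cS_J(\rho)$, so they leave $\cO_J(\rho)$ invariant.
For $\alpha\in[0,1]$, consider the jointly convex function
\begin{equation}
\Phi_\alpha(x,w)=(1+\alpha)\|x-w\|-\alpha\scal{u}{x}.
\end{equation}
It satisfies
\begin{equation}\label{e:approx}
\big|\Phi_\alpha(x,w)-\|x\|-\alpha\theta(x)\big|\leq2M\qquad(w\in B_M).
\end{equation}
Set $\mu=\sqrt{(1-\lambda/2)\delta}$, $\beta=\mu/(3\sqrt R)$ and
$\beta'=\varepsilon\beta/4$.

\emph{Part 1: steps from the cap.} We show that, for every step $E$,
\begin{equation}\label{e:lyap}
\Phi_\alpha(Ex,E^\circ w)\leq\Phi_\alpha(x,w)\qquad
(x\in\Gamma,\ w\in B_M,\ 0\leq\alpha\leq\beta).
\end{equation}
Let $E$ be as in \eqref{e:step} and set $a=A_i(x+c)$. If $i\in J$, then
\eqref{e:lyap} holds because $E$ is nonexpansive and $\scal{a}{u}\leq0$. Let
$i\notin J$. By \eqref{e:fne},
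\begin{equation}\label{e:rect}
\begin{aligned}
\scal{a}{x-w}&=\scal{a-y_i}{x+c-\xi_i}+\scal{a-y_i}{\xi_i-c-w}+\scal{y_i}{x-w}\\
&\geq\|a-y_i\|^2-(\|\xi_i\|+\rho+M)\|a-y_i\|+\delta R-M\|y_i\|.
\end{aligned}
\end{equation}
Hence there is a constant $\gamma$, independent of $R$, $x$, $w$ and $E$, such
that for large $R$
\begin{equation}
\begin{aligned}
2\scal{a}{x-w}-\lambda\|a\|^2&\geq(2-\lambda)\|a\|^2-\gamma(1+\|a\|)+2\delta R\\
&\geq(1-\lambda/2)\|a\|^2+\delta R\geq2\mu\sqrt R\,\|a\|.
\end{aligned}
\end{equation}
Thus $\|Ex-w\|^2\leq\|x-w\|^2-2\mu\tau\sqrt R\,\|a\|$. Since $0<\|x-w\|\leq3R$,
it follows that $\|Ex-w\|\leq\|x-w\|-\beta\tau\|a\|$. The term
$-\alpha\scal{u}{x}$ increases by at most $\alpha\tau\|a\|$, and \eqref{e:lyap}
follows.

\emph{Part 2: strings.} Set $h=\Phi_{\beta'}(x_0,0)=\|x_0\|+\beta'\theta(x_0)$,
so that $R<h\leq R+o(\sqrt R)$. Let $S$ be a string of length at most $N$. We
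show that
\begin{equation}\label{e:string}
\|x\|>R,\quad w\in\cO_J(\rho),\quad\Phi_{\beta'}(x,w)\leq h
\qquad\Rightarrow\qquad\Phi_{\beta'}(Sx,S^\circ w)\leq h .
\end{equation}
By \eqref{e:approx}, the hypotheses give $\|x\|\leq R+o(\sqrt R)$ and
$\theta(x)=o(R)$. Therefore $x\in\Gamma$ and $\Phi_\beta(x,w)\leq R+o(\sqrt R)$.
Apply the steps of $S$ to $x$ one at a time. If each of them is applied at a
point of $\Gamma$, then \eqref{e:lyap} with $\alpha=\beta'$ gives
\eqref{e:string}. Otherwise, let $x'$ be the first intermediate point outside
$\Gamma$. By \eqref{e:lyap} with $\alpha=\beta$ and by \eqref{e:approx},
\begin{equation}
\|x'\|+\beta\theta(x')\leq R+o(\sqrt R).
\end{equation}
In particular $\|x'\|\leq 2R$, so $\|x'\|<R/2$ or $\theta(x')>\varepsilon R$. In
both cases $\|x'\|\leq R-\varepsilon\beta R+o(\sqrt R)$. The rest of the string
increases the norm by at most $\kappa_N$. Since $\beta R=\mu\sqrt R/3$, we get
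$\|Sx\|\leq R-\varepsilon\beta R+o(\sqrt R)\leq R$, and so $\theta(Sx)\leq2R$.
Now \eqref{e:approx} yields
\begin{equation}
\Phi_{\beta'}(Sx,S^\circ w)\leq R-\varepsilon\beta R+2\beta'R+o(\sqrt R)
=R-\tfrac{\varepsilon\mu}{6}\sqrt R+o(\sqrt R)<h .
\end{equation}

\emph{Part 3: conclusion.} As $\Phi_{\beta'}$ is convex, \eqref{e:string} also
holds for convex combinations of such strings. Set $w_0=0$ and
$w_{n+1}=S_n^\circ w_n$. By \eqref{e:exc} and induction,
$\Phi_{\beta'}(x_n,w_n)\leq h$ for all $n\leq p$. Then \eqref{e:approx} gives
$\|x_p\|\leq h+2M<2R$, contrary to \eqref{e:exc}.
\end{proof}

\begin{theorem}[sufficiency]\label{t:suff}
Every cylindrical family is stable.
\end{theorem}
\begin{proof}
We use induction on the number of mappings, starting from the empty family.
Let $(\widehat A_i)_{i\in I}$ be given by Proposition~\ref{p:red}. Its proper
subfamilies are cylindrical, hence stable. Its ranges generate a subspace, so
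it is stable by Lemma~\ref{l:core}. Fix $\rho$, and let $B_R$ contain all
points that the reduced family reaches from $0$. These include the intermediate
points of its strings. Choose $z$ as in \eqref{e:cyl} for $J=I$ and $r=R+\rho$.
By \eqref{e:red},
\begin{equation}
(\forall i\in I)(\forall x\in B_R)(\forall c\in B_\rho)\quad
A_i(z+x+c)=\widehat A_i(x+c).
\end{equation}
Consequently, every orbit of $z$ under $\cS_I(\rho)$ is $z$ plus the
corresponding orbit of $0$ for the reduced family, and so stays in $z+B_R$.
Nonexpansiveness now gives $\cO_I(\rho)\subseteq B_{R+2\|z\|}$.
\end{proof}

\section{Averages and the Converse}\label{s:averages}

We now derive \eqref{e:cyl} from three different hypotheses. In the proofs,
a nonempty set $J\subseteq I$ and $r>0$ are fixed, and $V=V_J$. When $V\neq\{0\}$, the
data $\delta$ and $y_k=A_{i_k}\xi_k$ are those of
Lemma~\ref{l:cone}\ref{l:span}.

\begin{lemma}\label{l:min}
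Let $\cE$ be a set of steps with indices in $J$, and suppose that every
sequence generated from $0$ by members of $\cE$ is bounded. Then there are
$z\in V^\perp$ and a nonempty compact set $\Omega\subseteq z+V$ that is
invariant under every $E\in\cE$.
\end{lemma}
\begin{proof}
The set of points reachable from $0$ is bounded. Otherwise, by
nonexpansiveness, points of arbitrarily large norm could be reached from every
point, and concatenation would produce an unbounded sequence. The closure of
this set is compact and invariant. By Zorn's lemma, it contains a minimal
nonempty compact invariant set $\Omega$. By minimality, the points reachable
from any $x\in\Omega$ are dense in $\Omega$.

Let $G\subseteq K_J$ be the convex cone generated by $0$ and the vectors
$x-Ex$, where $x\in\Omega$ and $E\in\cE$. Then
$\Omega\subseteq x-\overline G$ for every $x\in\Omega$. In particular
$x\in Ex-\overline G$, and thus $-G\subseteq\overline G$. Hence $\overline G$ is
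a subspace. A convex set and its closure have the same relative interior
\cite[Theorem~6.3]{Rock}, so $G=\overline G$. Therefore $G\subseteq V$, and
$\Omega$ lies in a translate of $V$.
\end{proof}

Note that if $x\in\Omega$ and $\cE$ contains the step \eqref{e:step} with
$\tau>0$, then $A_i(x+c)\in V$.

\begin{proposition}[finitely many translates]\label{p:finite}
Suppose that, for every finite set $F\subseteq X$, every sequence
$x_{n+1}=x_n-\tau_nA_{i_n}(x_n+c_n)$ with $\tau_n\in[0,\lambda]$ and $c_n\in F$
is bounded. Then $(A_i)_{i\in I}$ is cylindrical.
\end{proposition}
\begin{proof}
Choose a finite set $Q\subseteq V^\perp$ with
$V^\perp\cap B_r\subseteq\conv Q$. If $V=\{0\}$, let $F=Q$. Otherwise, let
$D\subseteq V$ be a finite $(\delta/2)$-net of $V\cap B_r$, and let $F$ consist
of $Q$ and all vectors $\xi_k-p'$ with $p'\in D$. Apply Lemma~\ref{l:min} to all
steps with $i\in J$, $c\in F$ and $\tau\in[0,\lambda]$. We claim that
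\begin{equation}\label{e:cover}
z+(V\cap B_r)\subseteq\Omega .
\end{equation}
This is clear if $V=\{0\}$. Otherwise, take $p\in V\cap B_r$, let $x$ be a
point of $\Omega$ nearest to $z+p$, and suppose that $d=x-z-p\in V$ is nonzero.
Choose $k$ with $\scal{y_k}{d}\geq\delta\|d\|$ and $p'\in D$ with
$\|p-p'\|\leq\delta/2$. Set $a=A_{i_k}(x+\xi_k-p')\in V$ and $t=\|a-y_k\|$.
Since $x-\tau a\in\Omega$ for all small $\tau>0$, the choice of $x$ gives
$\scal{a}{d}\leq0$. Hence $\scal{a-y_k}{d}\leq-\delta\|d\|$, and so
$t\geq\delta$. But Lemma~\ref{l:V} gives
\begin{equation}
t^2\leq\scal{a-y_k}{d+p-p'}\leq-\delta\|d\|+t\delta/2<t^2 ,
\end{equation}
a contradiction. This proves \eqref{e:cover}.

Now let $i\in J$ and $p\in V\cap B_r$. By \eqref{e:cover}, the vectors
$A_i(z+p+q)$, $q\in Q$, lie in $V$. They coincide by Lemma~\ref{l:V}. By
Fact~\ref{f:fne}\ref{f:level}, $A_i$ takes the same value on all of
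$z+p+\conv Q$. This gives \eqref{e:cyl}.
\end{proof}

\begin{proposition}[constant relaxation]\label{p:const}
Suppose that every sequence $x_{n+1}=x_n-\lambda A_{i_n}(x_n+c_n)$ with bounded
$(c_n)$ is bounded. Then $(A_i)_{i\in I}$ is cylindrical.
\end{proposition}
\begin{proof}
If $V=\{0\}$, set $r_0=0$ and $\rho=r$. Otherwise, set
$r_0=\lambda\max_k\|y_k\|^2/((2-\lambda)\delta)$ and
$\rho=r+r_0+\max_k\|\xi_k\|$. Apply Lemma~\ref{l:min} to all steps with
$i\in J$, $c\in B_\rho$ and $\tau=\lambda$. Let $x=z+v$ be a point of $\Omega$
for which $v\in V$ has least norm. Then $A_i(x+B_\rho)\subseteq V$ for $i\in J$,
so it suffices to show that $\|v\|\leq r_0$. We may assume that $V\neq\{0\}$.
Fix $k$ and set $a=A_{i_k}(x+\xi_k)\in V$. Minimality gives
$\|v-\lambda a\|\geq\|v\|$, that is, $2\scal{a}{v}\leq\lambda\|a\|^2$.
Lemma~\ref{l:V} gives $\scal{a-y_k}{v}\geq\|a-y_k\|^2$. Therefore
\begin{equation}
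2\scal{y_k}{v}\leq\lambda\|a\|^2-2\|a-y_k\|^2\leq\frac{2\lambda}{2-\lambda}\|y_k\|^2 ,
\end{equation}
where the last bound is the maximum of the middle term over $a$. Maximizing
over $k$ yields $\|v\|\leq r_0$.
\end{proof}

\begin{proposition}[zeros of sums]\label{p:zeros}
Suppose that, for every nonempty $J\subseteq I$ and every $\rho>0$, there exists
$R$ with the following property: for every finite $F\subseteq B_\rho$ and all
sufficiently small $\varepsilon>0$, the mapping
\begin{equation}\label{e:Geps}
x\mapsto\sum_{i\in J}\Big(A_ix+\varepsilon\sum_{c\in F}A_i(x+c)\Big)
\end{equation}
has a zero in $B_R$. Then $(A_i)_{i\in I}$ is cylindrical.
\end{proposition}
\begin{proof}
Taking $F=\varnothing$ shows that each $A_i$ has a zero $\zeta_i$, and that
$Z=\menge{x}{\sum_{i\in J}A_ix=0}$ is nonempty. Summing \eqref{e:fne} over $J$
shows that each $A_i$, $i\in J$, is constant on $Z$, say equal to $a_i$. By
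Lemma~\ref{l:cone}\ref{l:face}, $a_i\in V$.

We first check that $P_V(Z)$ is bounded, assuming that $V\neq\{0\}$. Let
$x\in Z$ and $v=P_Vx$. By Lemma~\ref{l:V},
$\scal{a_i}{v}\geq\scal{a_i}{\zeta_i}$ for $i\in J$. Since $\sum_{i\in J}a_i=0$,
each $\scal{a_i}{v}$ is then also bounded above, independently of $x$. The same
lemma gives $\scal{y_k}{v}\leq\scal{a_{i_k}}{v}-\scal{a_{i_k}-y_k}{\xi_k}$. Thus
$\delta\|v\|$ is bounded, say $P_V(Z)\subseteq B_{r_0}$.

Now take $\rho=r+r_0$ and the corresponding $R$. At a zero of \eqref{e:Geps},
every term lies in $V$ by Lemma~\ref{l:cone}\ref{l:face}. Letting
$\varepsilon\downarrow0$, we see that the compact set
\begin{equation}
\menge{x\in Z\cap B_R}{(\forall i\in J)(\forall c\in F)\ A_i(x+c)\in V}
\end{equation}
is nonempty for every finite $F\subseteq B_\rho$. These sets have the finite
intersection property. Hence some $x\in Z$ satisfies
$A_i(x+B_\rho)\subseteq V$ for all $i\in J$, and $z=x-P_Vx$ satisfies
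\eqref{e:cyl}.
\end{proof}

Combining these results answers the question raised in the overview.

\begin{theorem}[main result]\label{t:main}
The following are equivalent.
\begin{enumerate}
\item\label{m:mesh} For every finite $F\subseteq X$, every sequence
$x_{n+1}=(1-\tau_n)x_n+\tau_nT_{i_n,c_n}x_n$ with $i_n\in I$,
$\tau_n\in[0,\lambda]$ and $c_n\in F$ is bounded.
\item\label{m:const} Every sequence
$x_{n+1}=(1-\lambda)x_n+\lambda T_{i_n,c_n}x_n$ with $i_n\in I$ and bounded
$(c_n)$ is bounded.
\item\label{m:stable} The family is stable. That is, for every $\rho$ there
exists $R$ such that every sequence $x_{n+1}=S_nx_n$ with $S_n\in\cS_I(\rho)$
satisfies $\|x_n\|\leq\|x_0\|+R$.
\item\label{m:ave} For every $\rho$ there exists $R$ such that every convex
combination of mappings $T_{i,c}$ with $i\in I$ and $c\in B_\rho$ has a fixed
point in $B_R$.
\item\label{m:cyl} The family $(A_i)_{i\in I}$ is cylindrical.
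\end{enumerate}
In particular, none of these properties depends on
$\lambda\in\left]0,2\right[$.
\end{theorem}
\begin{proof}
The two formulations in \ref{m:stable} agree by nonexpansiveness.
``\ref{m:cyl}$\Rightarrow$\ref{m:stable}'': Theorem~\ref{t:suff}.
``\ref{m:stable}$\Rightarrow$\ref{m:mesh}\&\ref{m:const}'': These are special
cases.
``\ref{m:stable}$\Rightarrow$\ref{m:ave}'': If $T$ is such a convex
combination, then $(1-\lambda)\Id+\lambda T\in\cS_I(\rho)$. The orbit of $0$
stays in $B_R$, and it converges to a fixed point of $T$ by
Fact~\ref{f:fne}\ref{f:km}.
``\ref{m:mesh}$\Rightarrow$\ref{m:cyl}'': Proposition~\ref{p:finite}.
``\ref{m:const}$\Rightarrow$\ref{m:cyl}'': Proposition~\ref{p:const}.
``\ref{m:ave}$\Rightarrow$\ref{m:cyl}'': The mapping \eqref{e:Geps} is a
positive multiple of $\Id-T$ for a convex combination $T$ as in \ref{m:ave}.
Apply Proposition~\ref{p:zeros}.
\end{proof}

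\begin{remark}
If each $T_i$ has a fixed point, then Fact~\ref{f:BMW} shows that
$0\in\overline{\ran(\Id-T)}$ for every average $T$ of translates. So these
averages always have approximate fixed points. By Theorem~\ref{t:main},
Meshulam's theorem holds precisely when they have exact ones, with a uniform
bound.
\end{remark}

\begin{remark}[errors]
For a stable family, $x_{n+1}=S_nx_n+e_n$, with $S_n\in\cS_I(\rho)$, is bounded
as soon as the partial sums $\sigma_n=\sum_{k<n}e_k$ are bounded. Indeed,
$(x_n-\sigma_n)$ is generated by the mappings $S_n(\cdot+\sigma_n)-\sigma_n$,
which lie in $\cS_I(\rho+\sup_k\|\sigma_k\|)$. For affine subspaces, absolutely
summable errors are treated in \cite{RC}.
\end{remark}

\section{Convex Sets and Piecewise Affine Mappings}\label{s:appl}

Let $(C_i)_{i\in I}$ be a family of nonempty closed convex subsets of $X$. For
their projectors, the criterion can be expressed by intersections alone.

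\begin{definition}[bounded solvability]
The family $(C_i)_{i\in I}$ is \emph{boundedly solvable} if for every $\rho$
there exists $R$ such that every finite system
\begin{equation}\label{e:sys}
x+c_k\in C_{i_k}\quad(k=1,\ldots,q),\qquad\text{where }i_k\in I\text{ and }
c_k\in B_\rho,
\end{equation}
that has a solution $x$ has a solution in $B_R$.
\end{definition}

\begin{theorem}[projectors]\label{t:proj}
The mappings $T_i=P_{C_i}$ have the properties in Theorem~\ref{t:main} if and
only if $(C_i)_{i\in I}$ is boundedly solvable.
\end{theorem}
\begin{proof}
Write $d_i$ for the distance to $C_i$, so that $A_i=\nabla\frac12d_i^2$. If
\eqref{e:sys} is solvable, then its solutions are the minimizers of
$\sum_kd_{i_k}^2(\cdot+c_k)$, that is, the fixed points of
$\frac1q\sum_kT_{i_k,c_k}$. Thus Theorem~\ref{t:main}\ref{m:ave} implies
bounded solvability.

For the converse, we verify the hypothesis of Proposition~\ref{p:zeros}. The
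mapping \eqref{e:Geps} is half the gradient of
\begin{equation}
f(x)=\sum_{i\in J}\Big(d_i^2(x)+\varepsilon\sum_{c\in F}d_i^2(x+c)\Big).
\end{equation}
Set $\eta=(1+\sum_{i\in J}d_i^2(0))^{1/2}$, and let $R$ be the radius that
bounded solvability provides for $\eta+2\rho$. For small $\varepsilon$, we have
$f(0)\leq\eta^2$. Let $f(x)\leq f(0)$. Then $d_i(x+c)\leq\eta+\rho$ for $i\in J$
and $c\in F\cup\{0\}$. Hence the vectors $c'_{i,c}=c-A_i(x+c)$ lie in
$B_{\eta+2\rho}$ and satisfy $x+c'_{i,c}\in C_i$. So there is $x'\in B_R$ with
$x'+c'_{i,c}\in C_i$ for all these $i$ and $c$. It follows that
$d_i(x'+c)\leq\|c-c'_{i,c}\|=d_i(x+c)$, and thus $f(x')\leq f(x)$. Therefore
$f$ attains its infimum in $B_R$.
\end{proof}

Let $\rec C$ be the recession cone of a nonempty closed convex set $C$. We call
$C$ \emph{absorbing} if, for every $u\in\rec C$, either $-u\in\rec C$ or
$C-\RR_+u=X$. In the second case, every bounded set is moved into $C$ by some
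$su$ with $s\geq0$, because this is so for the vertices of a polytope
containing it. The condition is modeled on the continuous convex sets of Gale
and Klee \cite{GK}. The induction below is the one used for Frank--Wolfe type
theorems; see Belousov and Klatte \cite{BK}.

\begin{lemma}\label{l:abs}
The following hold.
\begin{enumerate}
\item\label{l:absi} Every finite family of absorbing sets is boundedly solvable.
\item\label{l:absii} If $g$ is a convex polynomial and
$C=\menge{x}{g(x)\leq0}$ is nonempty, then $C$ is absorbing.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:absi}: Fix $\rho$. By induction on $m$, there is a radius $R'$ that
works for all systems \eqref{e:sys} in which some index does not occur.
Consider solvable systems in which all indices occur, and set
$L=\bigcap_{i\in I}\rec C_i$. Suppose first that $L$ is not a subspace. Then
there are $u\in L$ and $j\in I$ with $-u\notin\rec C_j$. Choose $s\geq0$ with
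$su+B_{R'+\rho}\subseteq C_j$. If $x\in B_{R'}$ satisfies the constraints with
$i_k\neq j$, then $x+su$ satisfies all of them. Suppose now that $L$ is a
subspace. If $x$ is a solution, then so is $P_{L^\perp}x$, and this point lies
in $L^\perp\cap\bigcap_{i\in I}(C_i+B_\rho)$. This closed convex set has
recession cone $\{0\}$, so it is bounded \cite[Theorem~8.4]{Rock}.

\ref{l:absii}: Let $u\in\rec C$. For every $x$, the convex polynomial
$s\mapsto g(x+su)$ is nonincreasing \cite[Theorems~8.6 and~8.7]{Rock}, hence
affine. Its slope does not depend on $x$ \cite[Theorem~8.5]{Rock}. If the slope
is zero, then $-u\in\rec C$. If it is negative, then $C-\RR_+u=X$.
\end{proof}

\begin{corollary}[convex polynomial inequalities]\label{c:poly}
Suppose that $C_i=D_i+Q_i$ for every $i\in I$, where $D_i$ is a nonempty
compact convex set and $Q_i$ is a nonempty set defined by finitely many
inequalities $g(x)\leq0$ with convex polynomials $g$. Then the projectors
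$P_{C_i}$ have the properties in Theorem~\ref{t:main}.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:abs}, the sets $\{g\leq0\}$ involved form a boundedly solvable
family. If $x$ solves \eqref{e:sys}, choose $b_k\in D_{i_k}$ with
$x+c_k-b_k\in Q_{i_k}$. This is a solvable system for that family, with shifts
bounded in terms of $\rho$ and the $D_i$. Each of its solutions solves
\eqref{e:sys}. Now apply Theorem~\ref{t:proj}.
\end{proof}

Taking $D_i=\{0\}$ and affine $g$ gives the theorems of Meshulam \cite{Mes}
and, in $X$, of Bauschke and Tung \cite{BT1}. Quadratic $g$ give all feasible
sets of convex quadratically constrained programs.

We turn to mappings that need not be projectors. A mapping is \emph{piecewise
affine} if $X$ is covered by finitely many polyhedra on each of which it is
affine. Proximal mappings of convex piecewise linear-quadratic functions are
examples.

\begin{corollary}[piecewise affine mappings]\label{c:pwa}
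Suppose that every $T_i$ is piecewise affine. Then the properties in
Theorem~\ref{t:main} hold if and only if every $T_i$ has a fixed point.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{t:main}\ref{m:ave}. Conversely, let
$A_i\zeta_i=0$. The set $\ran A_i$ is a finite union of polyhedra, so it is
closed. By Fact~\ref{f:BMW} it is convex, and hence it is a polyhedron
containing $0$ \cite[Theorem~19.6]{Rock}. Thus every $K_J$ is polyhedral
\cite[Corollaries~19.7.1 and~19.3.2]{Rock}. Fix $J$ and $r$, and take $u$ from
Lemma~\ref{l:cone}\ref{l:poly}. There is $s_0>0$ such that, for every
$x\in B_r$, each of the finitely many affine functions defining the pieces has
constant sign on the ray $\menge{x+su}{s\geq s_0}$. So, for $i\in J$, the
function $a(s)=A_i(x+su)$ is affine on $\left[s_0,\infty\right[$. By
\eqref{e:fne},
\begin{equation}
0\geq s\scal{a(s)}{u}\geq\|a(s)\|^2-\scal{a(s)}{x-\zeta_i}\geq-\tfrac14\|x-\zeta_i\|^2 .
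\end{equation}
The affine function $\scal{a(s)}{u}$ therefore tends to $0$, so it vanishes for
$s\geq s_0$. Hence $a(s_0)\in V_J$, and $z=s_0u$ satisfies \eqref{e:cyl}.
\end{proof}

\begin{corollary}[generalized linear losses]\label{c:glm}
Let $A_i$ be the gradient of $x\mapsto\varphi_i(\scal{b_i}{x})$, where
$\|b_i\|=1$ and $\varphi_i\colon\RR\to\RR$ is convex with a $1$-Lipschitz
derivative. Then the properties in Theorem~\ref{t:main} hold if and only if
every $\varphi_i$ has a minimizer.
\end{corollary}
\begin{proof}
Necessity again follows from Theorem~\ref{t:main}\ref{m:ave}. Conversely, fix
$J$ and $r$. The cone $K_J$ is generated by some of the vectors $\pm b_i$, so
Lemma~\ref{l:cone}\ref{l:poly} provides $u$. Let $i\in J$ with
$\ran A_i\not\subseteq V_J$. After changing the sign of $b_i$ and reflecting
$\varphi_i$ if necessary, $b_i\in K_J$ and $-b_i\notin K_J$. Then
$\scal{b_i}{u}<0$ and $\varphi_i'\geq0$. Being nondecreasing and having a zero,
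$\varphi_i'$ vanishes near $-\infty$. Thus $A_i=0$ on $su+B_r$ for large $s$,
and $z=su$ satisfies \eqref{e:cyl}.
\end{proof}

\begin{remark}
For such losses, Theorem~\ref{t:main}\ref{m:stable} bounds incremental,
minibatch and locally averaged gradient iterations, in any order and with any
number of local steps. The perceptron cycling theorem \cite{BL} is a special
case. Indeed, for $v\neq0$, take $b=v/\|v\|$ and
$\varphi'(t)=-\min\{\|v\|,\max\{0,\|v\|-t\}\}$. The step with $\tau=1$ is then
$x\mapsto x+v$ whenever $\scal{v}{x}\leq0$.
\end{remark}

The necessity part of Theorem~\ref{t:main} detects failure as well.

\begin{example}[semidefinite constraints]\label{ex:psd}
Let $X$ be the space of real symmetric $n\times n$ matrices, let $C_1$ be the
positive semidefinite cone, and let $C_2=L$ be a linear subspace. Then
$(P_{C_1},P_{C_2})$ has the properties in Theorem~\ref{t:main} if and only if
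$L\cap C_1=\{0\}$ or $L$ contains a positive definite matrix.
\end{example}
\begin{proof}
Here $\ran A_1=-C_1$ and $\ran A_2=L^\perp$. For $J=\{1\}$ and $J=\{2\}$,
\eqref{e:cyl} holds with a large multiple of the identity matrix and with
$z=0$, respectively. For $J=I$, we have $K_I=L^\perp-C_1$. Its polar cone is
$L\cap C_1$, and $V_I^\perp\subseteq L$. If $L\cap C_1=\{0\}$, then $K_I=X$ and
$z=0$ works. If $W\in L$ is positive definite, then
$V_I\subseteq K_I\cap\{W\}^\perp=L^\perp$, so $V_I=L^\perp$ and a large multiple
of $W$ works.

In the remaining case, take a nonzero $U\in L\cap C_1$. Then $U\perp V_I$, and
$n\geq2$. Any $z\in V_I^\perp\subseteq L$ fails to be positive definite. So the
interior of $z+B_1$ contains a matrix $Y$ with a negative eigenvalue. After an
orthogonal conjugation close to the identity, a corresponding eigenvector lies
outside $\ker U$. Since $A_1Y$ is the negative semidefinite part of $Y$, we get
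$\scal{A_1Y}{U}<0$. Thus \eqref{e:cyl} fails.
\end{proof}

Both sets in Example~\ref{ex:psd} contain $0$, so \eqref{e:iter} itself is
bounded for them. Thus the translates cannot be omitted from
Theorem~\ref{t:main}\ref{m:mesh}. Nor can the common ball be omitted from
Theorem~\ref{t:main}\ref{m:ave}.

\begin{example}[periodic products do not suffice]
In $X=\RR^3$, let
\begin{equation}
C_1=\menge{(a,b,h)}{a^4\leq b\leq1,\ h\geq0,\ a^2\leq bh}
\quad\text{and}\quad C_2=\{(0,0)\}\times\RR .
\end{equation}
For the projectors onto these sets, every mapping in every $\cS_I(\rho)$ has a
fixed point. In particular, all averages of translates have fixed points, and
all periodic sequences of steps have bounded orbits. Nevertheless, some
sequence of relaxed projections onto finitely many translates of $C_1$ and
$C_2$ is unbounded.
\end{example}
\begin{proof}
The image of $C_1$ in the $(a,b)$-plane is the compact convex set
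$D=\{a^4\leq b\leq1\}$. For each $p\in\RR^2$ and all sufficiently large $h$, we
have $P_{C_1}(p,h)=(P_Dp,h)$. The planar pair $(D,\{0\})$ is stable by
Corollary~\ref{c:poly}. Hence, by Fact~\ref{f:fne}\ref{f:bp}, the planar
counterpart of a given $S\in\cS_I(\rho)$ has a fixed point $p$. Evaluating $S$
involves finitely many projections, so $S(p,h)=(p,h)$ for large $h$. On the
other hand, for $0<t\leq1$, the line $C_2+(t,t^4,0)$ meets $C_1$ exactly where
$h\geq t^{-2}$. So $(C_1,C_2)$ is not boundedly solvable, and
Theorem~\ref{t:main}\ref{m:mesh} fails by Theorem~\ref{t:proj}.
\end{proof}

\begin{remark}[infinite dimensions]
Suppose that $X$ is a general Hilbert space and that the ranges of the $A_i$
span a finite-dimensional subspace $W$. Then $A_i=A_iP_W$ by Lemma~\ref{l:V},
so Theorem~\ref{t:main} remains true. This covers the polyhedra of \cite{BT1}.
Without such a hypothesis, the equivalence fails. On $\ell^2$, with unit
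vectors $e_j$, let $m=1$, $\lambda=1$, and let $A_1$ be the linear mapping with
$A_1e_j=2^{-j}e_j$. Then \ref{m:ave} holds with $R=\rho$. Starting from $0$,
perform $2^j$ steps with $\tau=1$ and $c=-e_j$, successively for
$j=N,N-1,\ldots,1$. The $j$th coordinate reaches at least $1/2$, and afterwards
it is multiplied by a factor of at least $(1-2^{-j})^{2^j}\geq1/4$. The final
point has norm at least $\sqrt N/8$, so \ref{m:stable} fails. Our results do
not contain the infinite-dimensional theorems of \cite{BT2,RC} on innately
regular subspaces, and our proofs give no explicit value for $R$.
\end{remark}

\end{document}
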